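\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vp}{\varphi}
\newcommand{\vL}{\varLambda}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Coin}{Coin}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\title{Pointwise indices and the Lefschetz coincidence\\ formula at arbitrary components}
\author{Claude}
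\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract\,:} We attach an index to every fixed point, isolated or not, of a real analytic map. It depends only on the germ of the map at the point. We prove that the contribution of any compact fixed component to the Lefschetz number is the Euler integral of this index. No smoothness, non-degeneracy or hyperbolicity is assumed, and the coefficients may be any constructible complex. For two real analytic maps between manifolds of possibly different dimensions, this gives a formula for the local coincidence class at a component of any dimension and with any singularities. Examples show that the formula has no $C^\infty$ version, and that the auxiliary framing used for a general pair of maps cannot be omitted.

\section*{Introduction}

Let $f,g:M\to N$ be maps of oriented manifolds of dimensions $m\ge n$. The coincidence point theorem of Bisi, Bracci, Izawa and Suwa \cite{BBIS} writes the global coincidence class as a sum of local classes $\vL(f,g;S_\lambda)$, one for each component $S_\lambda$ of the coincidence set. They evaluate the local class by a mapping degree when $S_\lambda$ is an oriented submanifold of the expected dimension $m-n$. Brasselet and Suwa \cite{BS} extend this to pseudo-manifolds of that dimension. For a component of larger dimension, both papers give the class only through integrals of a Thom cocycle over a tube and its boundary.

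More is known for the fixed points of a self-map $\vp$, even with coefficients in a constructible complex. Goresky and MacPherson \cite{GM} express the contribution of a fixed component $S$ as the Euler integral of a pointwise trace, provided that $\vp$ is weakly hyperbolic along $S$. Ike, Matsui and Takeuchi \cite{IMT} (see also \cite{MT}, \cite{I}) do so for real analytic $\vp$, provided that $S$ is smooth and that $1$ is not an eigenvalue on its normal bundle. They thereby answer a conjecture of Goresky and MacPherson for such components. In the \'etale setting, Varshavsky \cite{Va} computes local terms under a transversality hypothesis.

We show that for real analytic maps none of these hypotheses is needed. We define a number $\ind(\vp,\Phi;x)$ from the germ at $x$ of $\vp$ and of its lift $\Phi$ to the coefficients, and prove that the contribution of every compact component $S$ is
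\[
\int_S\ind(\vp,\Phi;x)\,d\chi(x)
\]
(Theorem \ref{main}). From this we obtain a formula for $\vL(f,g;S_\lambda)$ for every real analytic pair $f\ne g$, all $m\ge n$ and every component (Theorem \ref{coin}). In it the transverse ball of \cite{BBIS} is replaced by a ``framed slice'', and the mapping degree by an Euler integral. If $m=n$ and $g$ is a local diffeomorphism at the non-isolated coincidence points, no choices enter (Corollary \ref{lef}). One would like such an intrinsic formula for all pairs of maps, and for $C^\infty$ maps. Both extensions are false (Propositions \ref{nopair} and \ref{nosmooth}).

The proof follows the pattern of Morse's index formula for a manifold with boundary \cite{Mo}, iterated as by Pugh \cite{P}: one passes from a tube around $S$ to its exit set, then to the exit set of the exit set, and so on. Those sets depend on the tube and require genericity. The new point is to construct, from finite differences along orbits, systems of exit sets that are independent of coordinates and are preserved by $\vp$.

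Section \ref{secpre} collects what we need on local contributions and subanalytic sets. In Section \ref{secind} we construct the exit sets and the index and prove the fixed point formula. Section \ref{seccoin} treats coincidences and contains the two counterexamples.

\section{Notation and conventions}

Homology, cohomology and sheaves are taken over $\C$. Manifolds are second countable. ``Analytic'' means real analytic, and ``constructible complex'' means a bounded $\R$-constructible complex in the sense of \cite{KS}. ``Definable'' means globally subanalytic. We use cell decomposition and definable choice as in \cite{DM}. Every analytic manifold has a closed analytic embedding in a Euclidean space \cite{Gr}.

The trace $\tr$ of an endomorphism of a graded space is the alternating sum of the traces. If a function $\theta$ is constant on the open simplices $s$ of a triangulation of a compact set $S$, its Euler integral is $\int_S\theta\,d\chi=\sum_s(-1)^{\dim s}\theta(s)$. For an endomorphism $\Phi$ of a constructible complex $\Psi$ on a compact subanalytic set $S$, the function $x\mapsto\tr(\Phi\mid H^*(\Psi)_x)$ is constructible and
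\begin{equation}\label{euler}
\tr(\Phi\mid H^*(S,\Psi))=\int_S\tr(\Phi\mid H^*(\Psi)_x)\,d\chi(x)
\end{equation}
(\cite{GM}, see also \cite[Proposition 2.7]{IMT}).

\section{Local contributions and subanalytic tools}\label{secpre}

\subsection{Local contribution of a fixed component}

We recall Kashiwara's construction \cite[9.6]{KS}, in the form needed for continuous maps. Let $F$ be a constructible complex on a locally closed subanalytic set $Z$. Denote by $DF$ its Verdier dual and by $\omega_Z$ the dualizing complex. For constructible $F'$ there is a natural isomorphism
\[
\Hom(F,F')\simeq H^0_{\rm diag}(Z\times Z,F'\boxtimes DF),
\]
the cohomology having supports in the diagonal. Let $\tau_F$ be the class corresponding to the identity of $F$.

Let $O\subset Z$ be open, $\vp:O\to Z$ continuous and $\Phi:\vp^{-1}F\to F|_O$ a morphism. Pull back $\tau_F$ by $y\mapsto(\vp(y),y)$, and apply $\Phi$ and the pairing $F\otimes DF\to\omega_Z$. The result is a class in $H^0_{\Fix\vp\cap Y}(O,\omega_O)$, where $Y$ is $\supp F$ or any closed set containing it. If $K$ is compact and open in $\Fix\vp\cap Y$, the integral of the part of this class supported on $K$ is the \emph{local contribution} $c(\vp,\Phi;K)$. It is additive in $K$ and depends only on the data near $K$. For the constant sheaf on a manifold it is the usual fixed point index $c(\vp;K)$.

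\begin{proposition}\label{formal}
{\rm (1)} If $\supp F$ is compact and contained in $O$, the contribution of the whole fixed set is the trace of
\[
H^*(Z,F)\longrightarrow H^*(O,\vp^{-1}F)\stackrel{\Phi}{\longrightarrow}H^*(O,F)=H^*(Z,F).
\]
{\rm (2)} If near $K$ the map $\vp$ takes values in a closed subanalytic set $Z'\subset Z$, then $c(\vp,\Phi;K)$ is unchanged when $\vp$, $F$ and $\Phi$ are restricted to $Z'$.
\end{proposition}

\begin{proof}
These are standard, and we only indicate why continuity of $\vp$ suffices. By the K\"unneth formula and duality, the image of $\tau_F$ in $H^0(Z\times Z,F\boxtimes DF)$ is the identity element of $H^*(Z,F)\otimes H^*(Z,F)^\vee$. Pulling back, applying $\Phi$ and pairing gives (1).

For (2), shrink $O$ so that $\vp(O)\subset Z'$, and let $\alpha:F\to F'=F_{Z'}$ be the restriction. Then $\vp^{-1}\alpha$ is an isomorphism, and $(\alpha\boxtimes1)\tau_F=(1\boxtimes D\alpha)\tau_{F'}$ because both sides correspond to $\alpha$. As $\alpha$ and $D\alpha$ are adjoint for the pairings, $\Phi$ and $\alpha\circ\Phi\circ(\vp^{-1}\alpha)^{-1}$ give the same class.
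\end{proof}

\subsection{Iterated limits}

A \emph{gauge} is a continuous non-decreasing function $\gamma$ on $(0,1]$ with $0<\gamma(t)<t$. With the convention $t_k=1$, we set
\[
\Omega^k_\gamma=\{\,(t_0,\dots,t_{k-1})\mid 0<t_j<\gamma(t_{j+1})\ \text{for}\ 0\le j<k\,\}.
\]
This is an open cell, and a point if $k=0$. A statement holds \emph{for $t_0\ll\dots\ll t_{k-1}\ll1$} if it holds on some $\Omega^k_\gamma$. If $C>1$ and $\gamma'(t)=\gamma(t/C)/C$, then
\begin{equation}\label{scale}
t\in\Omega^k_{\gamma'}\ \ \text{and}\ \ C^{-1}t_j\le t_j'\le Ct_j\ \text{for all}\ j\quad\Longrightarrow\quad t'\in\Omega^k_\gamma .
\end{equation}

\begin{lemma}\label{gauge}
{\rm (1)} Let $B$ be compact and let $E\subset B\times\R^k$ be given by the inequalities $0<t_j<\gamma_j(b,t_{j+1},\dots,t_{k-1})$, $0\le j<k$, where each $\gamma_j$ is positive and continuous on the set defined by the later inequalities. Then $E$ contains some $B\times\Omega^k_\gamma$.

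\noindent
{\rm (2)} In a finite definable partition of a neighborhood of $0$ in $\R^k$, one piece contains some $\Omega^k_\gamma$.
\end{lemma}

\begin{proof}
Suppose inductively that $\gamma$ works for $t_1,\dots,t_{k-1}$. For $s>0$, the part of $B\times\Omega^{k-1}_{\gamma/2}$ where $t_1\ge s$ is relatively compact in $B\times\Omega^{k-1}_\gamma$. So $\gamma_0$ has a positive lower bound $\mu(s)$ there, which we may take non-decreasing in $s$. Any gauge below $\gamma/2$ and $\mu$ proves (1). For (2), apply (1) to a cell decomposition compatible with the partition and the coordinate hyperplanes.
\end{proof}

In particular, a constructible complex on $\R^k$ has constant cohomology sheaves on some $\Omega^k_\gamma$.

\subsection{Stratified vector fields}\label{rugose}

Let $F$ be a constructible complex on an analytic manifold $X$. We use the following results of Verdier \cite[2.2, 4.6, 4.8]{Ve}. There is a subanalytic stratification of $X$, satisfying condition (w), such that the cohomology sheaves of $F$ are locally constant on the strata. Every vector tangent to a stratum extends locally to a \emph{rugose} vector field tangent to the strata. Such fields are continuous and have continuous local flows that preserve the strata. They form a module over the rugose functions, a class that contains the smooth functions and is stable under composition with smooth functions.

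Let $H:Z\times[0,1]\to X$ be a homotopy each of whose paths stays in one stratum, and let $p$ be the projection to $Z$. The cohomology sheaves of $H^{-1}F$ are constant on the fibers of $p$, so $H^{-1}F\simeq p^{-1}Rp_*H^{-1}F$ \cite[2.7.8]{KS}. This gives an isomorphism
\begin{equation}\label{transport}
H_1^{-1}F\simeq H_0^{-1}F .
\end{equation}
It commutes with restriction to subsets of $Z$, and it is the identity for a constant homotopy. It identifies $H_1^*a$ with $H_0^*a$ for every class $a\in H^*(T,F)$, where $T$ is any set containing the image of $H$.

\section{Pointwise index of a fixed point}\label{secind}

In this section $X$ is an analytic manifold of dimension $d$, $\vp:U_0\to X$ is an analytic map on an open set $U_0\subset X$, $F$ is a constructible complex on $X$, and $\Phi:\vp^{-1}F\to F|_{U_0}$ is a morphism.

\subsection{Exit sets}

For a vector valued function $u$ we write $\Delta u=u\circ\vp-u$. Take an analytic embedding $G_0$ of $X$ in a Euclidean space, and set $V_0=\Delta G_0$ on $U_0$. Given $U_k$, $G_k$ and $V_k$, we define
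\begin{equation}\label{tower}
\begin{aligned}
\rho_k&=\|V_k\|, & U_k^*&=\{\,y\in U_k\mid\rho_k(y)>0\,\},\\
h_k&=\Delta\rho_k/\rho_k, & U_{k+1}&=\{\,y\in U_k^*\cap\vp^{-1}U_k\mid h_k(y)>0\,\},\\
G_{k+1}&=(G_k,V_k/\rho_k,\rho_k),\quad & V_{k+1}&=\Delta G_{k+1}/h_k .
\end{aligned}
\end{equation}
The sets $U_k$ are open, $G_{k+1}$ is analytic on $U_k^*$, and $V_{k+1}$ is analytic on $U_{k+1}$. Since $\|\Delta G_k\|\ge\rho_0$, we have $U_k^*=U_k$ for $k\ge1$.

Thus $\rho_0$ is the length of the displacement. The function $\rho_1$ is small where the relative growth of this length along the orbit dominates the change in position and in direction. In the same sense, $\rho_{k+1}$ is small where the orbit moves straight away from the region where $\rho_k$ is small. For a gauge $\gamma$, the \emph{$k$-th exit set} is
\[
T_k(\gamma)=\{\,y\in U_k\mid(\rho_0(y),\dots,\rho_{k-1}(y))\in\Omega^k_\gamma,\ \ \rho_k(y)<\gamma(1)\,\}.
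\]

Let $G_0'$ be a second embedding, and mark the objects built from it by a prime.

\begin{lemma}\label{key}
For a compact set $K\subset U_0$ and $k\ge0$ there are $\epsilon>0$ and $C>1$ such that every $y\in K\cap U_k$ with $\rho_0(y),\dots,\rho_k(y)<\epsilon$ satisfies\,{\rm :}
\begin{enumerate}
\item[{\rm (1)}] $\vp(y)\in U_k$ and $\rho_k(\vp(y))\le C\rho_k(y)$,
\item[{\rm (2)}] $y\in U_k'$ and $\rho_k'(y)\le C\rho_k(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a sequence in $U_k$ a \emph{$k$-sequence} if it converges in $U_0$, the functions $\rho_0,\dots,\rho_k$ tend to $0$ along it, and $G_k$ converges along it. Let $B_k$ be the set of these limits of $G_k$. The components of $G_k$ are $G_0$, unit vectors and $\rho_0,\dots,\rho_{k-1}$. So by compactness it suffices to prove (1) and (2) when $G_k(y)$ is near a given $b\in B_k$ and $\rho_k(y)$ is small. We set $U_{-1}^*=X$ and $h_{-1}=1$.

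\smallskip
\noindent
(1) We prove the following by induction.
\begin{enumerate}
\item[$(a_k)$] For $b\in B_k$ there are smooth maps $\sigma$ and $H$ near $b$, with $\sigma(b)=b$, such that every $y\in U_{k-1}^*$ with $G_k(y)$ near $b$ satisfies $\vp(y)\in U_{k-1}^*$, $G_k(\vp(y))=\sigma(G_k(y))$ and $h_{k-1}(y)=H(G_k(y))$.
\end{enumerate}
This is clear for $k=0$. Assume $(a_k)$. As $\sigma(b)=b$, it applies to $\vp(y)$ as well as to $y$. By Hadamard's lemma,
\[
(\Delta G_k)\circ\vp=A\,\Delta G_k,\qquad h_{k-1}\circ\vp=h_{k-1}+a\,\Delta G_k,
\]
where the matrix $A$ and the row vector $a$ are smooth functions of $G_k$ near $b$. On $U_k$ the second expression equals $h_{k-1}(1+aV_k)$. Hence, if $y\in U_k$ and $\rho_k(y)$ is small, then $\vp(y)\in U_k$ and
\begin{equation}\label{proj}
V_k\circ\vp=\frac{AV_k}{1+aV_k}.
\end{equation}
This proves (1) for $k$.

A point of $B_{k+1}$ has the form $b^+=(b,\xi,0)$ with $b\in B_k$. Along a corresponding sequence we have $h_k>0$, and $1+h_k\to\|A(b)\xi\|$ by \eqref{proj}. So $\|A(b)\xi\|\ge1$. Therefore, near $b^+$, \eqref{proj} shows that $\rho_k\circ\vp>0$ and expresses $h_k$ and $G_{k+1}\circ\vp$ as smooth functions of $G_{k+1}$. The new map $\sigma$ fixes $b^+$, because $\|\Delta G_{k+1}\|=\rho_{k+1}h_k\to0$ along the sequence. This proves $(a_{k+1})$.

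\smallskip
\noindent
(2) We prove the following by induction, for all pairs of embeddings at once.
\begin{enumerate}
\item[$(b_k)$] For $b\in B_k$, every $y\in U_{k-1}^*$ with $G_k(y)$ near $b$ lies in $U_{k-1}'^*$. On these points $G_k'$ is a smooth function of $G_k$ and, if $k\ge1$, $\rho_{k-1}'=q(G_k)\rho_{k-1}$ with $q$ smooth and positive near $b$.
\end{enumerate}
Again this is clear for $k=0$. Assume $(b_k)$. By $(a_k)$ it applies also to $\vp(y)$. For $k\ge1$ it gives $1+h_{k-1}'=(1+h_{k-1})\,q(G_k\circ\vp)/q(G_k)$. So for every $k$, Hadamard's lemma gives $\Delta G_k'=A'\Delta G_k$ and $h_{k-1}'=h_{k-1}+a'\Delta G_k$, with $A'$ and $a'$ smooth in $G_k$. If $y\in U_k$ and $\rho_k(y)$ is small, it follows that $y\in U_k'$ and
\[
V_k'=\frac{A'V_k}{1+a'V_k}.
\]
This proves (2) for $k$. Exchanging the embeddings, we see that $\rho_k'/\rho_k$ is also bounded away from $0$ along any $(k+1)$-sequence. Hence $A'(b)\xi\ne0$ for $(b,\xi,0)\in B_{k+1}$, and the last formula gives $(b_{k+1})$.
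\end{proof}

\subsection{Definition of the index}

For $x\in\Fix\vp$ we set
\[
H^*_k(x)=\varinjlim_{\gamma,\,B}H^*(T_k(\gamma)\cap B,F),
\]
where $B$ runs through the neighborhoods of $x$. On $U_k$ we have $\rho_j<\rho_j\circ\vp$ for $j<k$. So by Lemma \ref{key}\,(1) and \eqref{scale}, each set of this system contains the image under $\vp$ of a smaller one. Thus $\vp$ and $\Phi$ induce an endomorphism of $H_k^*(x)$, again denoted by $\Phi$. By Lemma \ref{key}\,(2) and \eqref{scale}, the systems given by two embeddings are cofinal in each other. Hence $H_k^*(x)$ and its endomorphism depend only on the germ of $(\vp,F,\Phi)$ at $x$, and one may compute them with a chart as $G_0$. Note that $H^*_0(x)=H^*(F)_x$.

\begin{proposition}\label{sheaf}
There is a constructible complex $\Psi_k$ on $\Fix\vp$, with an endomorphism $\Phi$, such that for every compact $S\subset\Fix\vp$,
\[
H^*(S,\Psi_k)=\varinjlim_{\gamma,\,B\supset S}H^*(T_k(\gamma)\cap B,F),
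\]
compatibly with $\Phi$. In particular $H^*_k(x)$ is finite dimensional.
\end{proposition}

\begin{proof}
Let $I$ be an injective resolution of $F$, and represent $\Phi$ by a chain map $\vp^{-1}I\to I|_{U_0}$. For an open set $T$, let $\Gamma_TI$ be the complex of sheaves $B\mapsto I(T\cap B)$. Put $\Psi_k=\varinjlim_\gamma(\Gamma_{T_k(\gamma)}I)|_{\Fix\vp}$. As above, the chain map induces an endomorphism of $\Psi_k$.

Let $W$ be a relatively compact subanalytic open set such that $\vp^{k+1}$ is defined near $\overline W$. Every compact subset of $\Fix\vp$ lies in such a set. The data \eqref{tower} are semialgebraic in the maps $G_0\circ\vp^i$, so
\[
e=(1,\rho_0,\dots,\rho_k):W\cap U_k\longrightarrow X\times\R^{k+1}
\]
is an embedding with locally closed subanalytic image. Let $\psi_j$ be the functor $E\mapsto(\Gamma_{\{t_j>0\}}E)|_{\{t_j=0\}}$. On a metrizable space, the sections of a sheaf over a subset are the direct limit of the sections over its neighborhoods. Together with Lemma \ref{gauge}\,(1), this identifies $\Psi_k$ on $W\cap\Fix\vp$ with the restriction of $\psi_{k-1}\cdots\psi_0\,e_*I$ to $(W\cap\Fix\vp)\times\{t_k=0\}$.

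On metrizable spaces flabbiness is preserved by restriction and by direct image \cite[II.3]{Go}. So all these functors compute their derived functors, which preserve constructibility \cite[8.4]{KS}. For the same reason $\Psi_k|_S$ consists of flabby sheaves. The formula follows, since sections over a compact set commute with direct limits.
\end{proof}

\begin{definition}\label{defind}
The \emph{index} of $(\vp,\Phi)$ at $x\in\Fix\vp$ is
\[
\ind(\vp,\Phi;x)=\sum_{k=0}^d(-1)^k\tr(\Phi\mid H_k^*(x)).
\]
For the constant sheaf with its natural $\Phi$ we write $\ind(\vp;x)$.
\end{definition}

\subsection{The index formula}

\begin{theorem}\label{main}
The function $x\mapsto\ind(\vp,\Phi;x)$ is constructible on $\Fix\vp$, and its value at $x$ depends only on the germ of $(\vp,F,\Phi)$ at $x$ up to analytic isomorphism. For every compact set $S$ that is open in $\Fix\vp\cap\supp F$,
\[
c(\vp,\Phi;S)=\int_S\ind(\vp,\Phi;x)\,d\chi(x).
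\]
\end{theorem}

The first sentence has been proved. By \eqref{euler}, the formula amounts to
\begin{equation}\label{goal}
c(\vp,\Phi;S)=\sum_{k=0}^d(-1)^k\tr(\Phi\mid H^*(S,\Psi_k)).
\end{equation}

We prepare its proof with three lemmas. Take $G_0$ to be a closed embedding, and stratify $X$ as in Subsection \ref{rugose}. Choose a relatively compact subanalytic open neighborhood $W$ of $S$ such that $\vp^{d+2}$ is defined near $\overline W$ and $\overline W\cap\Fix\vp\cap\supp F=S$. On $W$ the strata and the data \eqref{tower} are definable. Choose an open neighborhood $O$ of $S$ with $\overline O\cup\vp(\overline O)\subset W$. Let $\epsilon$ and $C$ be as in Lemma \ref{key} for $K=\overline W$ and all $k\le d+1$. Decreasing $\epsilon$, we may assume that
\begin{equation}\label{supp}
\overline W\cap\supp F\cap\{\rho_0\le\epsilon\}\subset O .
\end{equation}

\begin{lemma}\label{closed}
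Let $k\le d+1$ and $0<a_j\le b_j<\epsilon$. The set
\[
\{\,y\in W\cap U_k\mid a_j\le\rho_j(y)\le b_j\ \text{for}\ j<k,\ \ \rho_k(y)\le b_k\,\}
\]
is closed in $W$, and its intersection with $\supp F$ is compact.
\end{lemma}

\begin{proof}
Closedness is clear for $k=0$. Let $k\ge1$ and let $y\in W$ be a limit point of the set. By induction $y\in U_{k-1}^*$, and $y$ satisfies the inequalities for $j<k$. By Lemma \ref{key}, $\vp(y)\in U_{k-1}$, so $h_{k-1}$ is continuous at $y$. On the set we have $h_{k-1}=\|\Delta G_k\|/\rho_k\ge a_0/b_k$. Hence $y\in U_k$ and $\rho_k(y)\le b_k$. Compactness follows from \eqref{supp}.
\end{proof}

For positive numbers $\delta_j$ and $a$ we set
\begin{align*}
D_k=D_k(\delta_0,\dots,\delta_k)&=\{\,y\in W\cap U_k\mid\rho_j=\delta_j\ \text{for}\ j<k,\ \ \rho_k\le\delta_k\,\},\\
T_k(\gamma,a)&=\{\,y\in W\cap U_k\mid(\rho_0,\dots,\rho_{k-1})\in\Omega^k_\gamma,\ \ \rho_k\le a\,\}.
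\end{align*}

\begin{lemma}\label{fibre}
Let $k\le d$. If $a$ is small, and $\gamma$ is small depending on $a$, then the natural maps
\[
H^*(S,\Psi_k)\longleftarrow H^*(T_k(\gamma,a),F)\longrightarrow H^*(D_k,F)
\]
are isomorphisms for $\delta_0\ll\dots\ll\delta_k\ll1$.
\end{lemma}

\begin{proof}
By Lemma \ref{closed}, the map $(\rho_0,\dots,\rho_k)$ is proper on $W\cap U_k\cap\supp F$ over $(0,\epsilon)^k\times[0,\epsilon)$. The direct image of $F|_{W\cap U_k}$ with proper supports is constructible on $\R^{k+1}$, so its cohomology sheaves are constant on some $\Omega^{k+1}_{\gamma_0}$ with $\gamma_0(1)<\epsilon$. Let $a<\gamma_0(1)$. For $\delta\in\Omega^{k+1}_{\gamma_0}$ with $\delta_k\le a$, the segment $\{(\delta_0,\dots,\delta_{k-1})\}\times[\delta_k,a]$ lies in $\Omega^{k+1}_{\gamma_0}$. Hence restriction from $D_k(\delta_0,\dots,\delta_{k-1},a)$ to $D_k$ is an isomorphism in cohomology.

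Likewise, the direct image of $F|_{W\cap U_k\cap\{\rho_k\le a\}}$ by $(\rho_0,\dots,\rho_{k-1})$ has constant cohomology sheaves on the cell $\Omega^k_\gamma$ if $\gamma$ is small. Hence restriction from $T_k(\gamma,a)$ to $D_k(\delta_0,\dots,\delta_{k-1},a)$ is an isomorphism. This proves the assertion for the right arrow.

It follows that every inclusion between two such sets $T_k(\gamma,a)$ induces an isomorphism. These sets are cofinal with the sets $T_k(\gamma)\cap W$. Moreover, for small $\gamma$ the set $T_k(\gamma)\cap W\cap\supp F$ lies in any given neighborhood of $S$. So the left arrow is an isomorphism by Proposition \ref{sheaf}.
\end{proof}

The next lemma is an inequality of \L ojasiewicz type. It allows us to change one $\rho_j$ by a fixed factor while hardly moving $G_{l+1}$.

\begin{lemma}\label{short}
Let $j\le l\le d$. For $t_0\ll\dots\ll t_{l+1}\ll1$, at every $y\in W\cap U_l$ with $\rho_i(y)=t_i$ for $i\le l$, there is a vector $R$ tangent to the stratum of $y$ such that
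\[
R\rho_j=\rho_j,\qquad R\rho_i=0\quad(i\le l,\ i\ne j),\qquad\|R\,G_{l+1}\|<t_{j+1}^3 .
\]
\end{lemma}

\begin{proof}
The set of $t$ for which the assertion fails at some $y$ is definable. By Lemma \ref{gauge}, it suffices to show that it contains no $\Omega^{l+2}_\gamma$. Suppose that it does, and choose a bad point $y(t)$ definably. After shrinking $\gamma$, the map $t\mapsto y(t)$ is $C^1$ and takes values in one stratum. The vector $t_j\,\partial y/\partial t_j$ satisfies the two equations, so it violates the inequality. Shrinking $\gamma$ again, we find a constant $c>0$ and a coordinate $u$ of $\pm G_{l+1}\circ y$ such that
\[
t_j\,\partial u/\partial t_j\ge c\,t_{j+1}^3\qquad\text{on}\ \ \Omega^{l+2}_\gamma .
\]
Fix $t_{j+1},\dots,t_{l+1}$ and $0<b<\gamma(t_{j+1})$. For any $a\in(0,b)$ we can choose $t_0,\dots,t_{j-1}$ so that the whole segment $a\le t_j\le b$ lies in $\Omega^{l+2}_\gamma$. Along it $u$ increases by at least $c\,t_{j+1}^3\log(b/a)$. As $a\to0$, this contradicts the boundedness of $u$.
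\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $k\le d$, fix two sets $T_k^-\subset T_k^+$ of the form $T_k(\gamma,a)$, both as in Lemma \ref{fibre}, with $\vp(T_k^-\cap O)\subset T_k^+$. Then take $\delta_0\ll\dots\ll\delta_{d+1}\ll1$, with $\sum\delta_j<1/2$, and put
\begin{align*}
P_k&=\{\,y\in W\cap U_k\mid\delta_j\le\rho_j\le C\delta_j\ \text{for}\ j<k,\ \ \rho_k\le C\delta_k\,\},\\
A_k&=\{\,y\in P_k\mid\rho_k\ge\delta_k\,\},\qquad O_k=O\cap D_k .
\end{align*}
The sets $P_0\supset A_0\supset P_1\supset A_1\supset\cdots$ are closed in $W$. We have $D_k\subset T_k^-$, and $P_k\subset T_k^+$ by \eqref{scale}. By Lemma \ref{key}, $\vp(O_k)\subset P_k$. Again by \eqref{scale}, Lemma \ref{short} applies at every point of $A_l$, with $t_{l+1}=\delta_{l+1}$. In particular $A_d=\emptyset$, since at a point of $A_d$ there would be $d+1$ independent tangent vectors.

\smallskip
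\noindent
\emph{Step 1. Vector fields.} For each $j$ there is a rugose field $R_j$ near $A_j$, tangent to the strata, such that for every $l\ge j$,
\begin{equation}\label{field}
R_j\rho_j=\rho_j,\quad R_j\rho_i=0\ \ (i\le l,\ i\ne j),\quad\|R_jG_{l+1}\|<\delta_{j+1}^2\qquad\text{near}\ A_l .
\end{equation}
Indeed, let $y\in A_j$, and let $l$ be maximal with $y\in A_l$. Extend the $l+1$ vectors given by Lemma \ref{short} to rugose fields $\widetilde R_0,\dots,\widetilde R_l$ near $y$. The matrix $(\widetilde R_{i'}\log\rho_i)$ is the identity at $y$. Multiplying the fields by its inverse, we obtain the equations in \eqref{field} on a neighborhood of $y$, which we take disjoint from $A_{l+1}$. The inequality holds near $y$ by continuity, since $(C\delta_{j+1})^3<\delta_{j+1}^2$. The conditions for $l$ are convex, and they imply the conditions for every $l'$ with $j\le l'\le l$. So a partition of unity yields $R_j$.

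\smallskip
\noindent
\emph{Step 2. Maps of $D_k$ to itself.} For $z\in A_j$, let $r_j(z)$ be obtained by following $-R_j$ for the time $\log(\rho_j(z)/\delta_j)$. The path has length at most $\delta_{j+1}^2\log C$. We only use successive paths of this kind that start in $\vp(O)$. For small $\delta$ they stay in a compact subset of $W$, so they exist for the required time.

By \eqref{field} and the closedness of $A_l$, a path defining $r_j$ that meets $A_l$, $l\ge j$, lies entirely in $A_l$, and the $\rho_i$ with $i\le l$, $i\ne j$ are constant on it. If $j<k$, a path starting in $P_k\ssm A_k$ therefore stays in $A_{k-1}\ssm A_k$. It then stays in $P_k\ssm A_k$, which is open and closed in that set.

So $\vp_k=r_{k-1}\circ\dots\circ r_0\circ\vp$ maps $O_k$ into $P_k\cap\{\rho_j=\delta_j\ \text{for}\ j<k\}$. We define a continuous map $\widehat\vp_k:O_k\to D_k$ by
\[
\widehat\vp_k=\begin{cases}\vp_k&\text{where}\ \rho_k\circ\vp_k\le\delta_k,\\ r_k\circ\vp_k&\text{where}\ \rho_k\circ\vp_k\ge\delta_k.\end{cases}
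\]
Its restriction to $O_{k+1}$ is $\vp_{k+1}$. The flows give a homotopy from $\vp$ to $\widehat\vp_k$ within $P_k\subset T_k^+$, each path of which stays in a stratum. By \eqref{transport}, $\Phi$ yields a morphism $\widehat\Phi_k:\widehat\vp_k^{-1}F\to F|_{O_k}$, and for $a\in H^*(T_k^+,F)$ we have $\widehat\Phi_k\widehat\vp_k^*(a|_{D_k})=\Phi\vp^*a$ on $O_k$. In view of \eqref{supp} and Lemma \ref{fibre} for $T_k^\pm$, this gives
\begin{equation}\label{sametrace}
\tr(\widehat\Phi_k\mid H^*(D_k,F))=\tr(\Phi\mid H^*(S,\Psi_k)).
\end{equation}

\smallskip
\noindent
\emph{Step 3. Fixed points on the boundary.} Let $y\in O_k$ satisfy $\widehat\vp_k(y)=y$ and $\rho_k(y)=\delta_k$. By Step 2, the whole path from $\vp(y)$ to $y$ lies in $A_k$. In particular $h_k(y)\ge0$. For $j=0,\dots,k$, the path follows $-R_j$ for the time $\log(1+h_j(y))\le h_j(y)$. Hence by \eqref{field}, at the point $y$,
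\[
\|\Delta G_{k+1}\|\le\sum_{j=0}^k\delta_{j+1}^2h_j .
\]
For $j<k$ we have $h_j=\|\Delta G_{j+1}\|/\delta_{j+1}\le\|\Delta G_{k+1}\|/\delta_{j+1}$. So the terms with $j<k$ add up to at most half of the left hand side, and we obtain
\[
0<\rho_0\le\|\Delta G_{k+1}\|\le2\delta_{k+1}^2h_k .
\]
Therefore $h_k(y)>0$, that is, $y\in U_{k+1}$, and $\rho_{k+1}(y)\le2\delta_{k+1}^2<\delta_{k+1}$.

\smallskip
\noindent
\emph{Step 4. Summation.} Let $K_k$ be the set of fixed points of $\widehat\vp_k$ in $\supp F$ with $\rho_k<\delta_k$, and let $K_{d+1}=\emptyset$. By Step 3, the fixed set of $\widehat\vp_k$ in $\supp F$ is the disjoint union of $K_k$ and $K_{k+1}$. The two parts are distinguished by the open conditions $\rho_k\circ\vp_k<\delta_k$ and $\rho_k\circ\vp_k>\delta_k$, so both are compact. Put $c_k=c(\widehat\vp_k,\widehat\Phi_k;K_k)$ and $c_{d+1}=0$. Then $K_0=S$ and $c_0=c(\vp,\Phi;S)$.

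Near $K_{k+1}$, the map $\widehat\vp_k$ takes values in $Z'=D_k\cap\{\rho_k=\delta_k\}$. There the set $Z'$ coincides with $D_{k+1}$, and $(\widehat\vp_k,\widehat\Phi_k)$ restricts to $(\widehat\vp_{k+1},\widehat\Phi_{k+1})$. By Proposition \ref{formal}\,(2), the contribution of $K_{k+1}$ for $\widehat\vp_k$ is $c_{k+1}$. Now Proposition \ref{formal}\,(1) and \eqref{sametrace} give
\[
c_k+c_{k+1}=\tr(\Phi\mid H^*(S,\Psi_k)),\qquad 0\le k\le d .
\]
The alternating sum of these equalities is \eqref{goal}.
\end{proof}

In particular, at an isolated fixed point $\ind(\vp;x)$ is the classical index. There is also a simple criterion for the terms with $k\ge1$ to vanish.

\begin{corollary}\label{naive}
Suppose that, in a chart at $x\in\Fix\vp$, no limit of the directions $(\vp(y)-y)/\|\vp(y)-y\|$ as $y\to x$ is an eigenvector of $d\vp_x$ with a real eigenvalue $\ge1$. Then $\ind(\vp,\Phi;x)=\tr(\Phi\mid H^*(F)_x)$. If this hypothesis holds at all points of $S$, then $c(\vp,\Phi;S)=\tr(\Phi\mid H^*(S,F))$.
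\end{corollary}

\begin{proof}
Take the chart as $G_0$. If $H_k^*(x)\ne0$ for some $k\ge1$, there is a $1$-sequence tending to $x$, with limit $(x,\xi,0)\in B_1$. In the proof of Lemma \ref{key} we have $A(x)=d\vp_x$, $\|A(x)\xi\|\ge1$ and $A(x)\xi/\|A(x)\xi\|=\xi$. This contradicts the hypothesis. The last assertion follows from Theorem \ref{main} and \eqref{euler}.
\end{proof}

For smooth components without the normal eigenvalue $1$, this is the localization theorem of \cite{MT}. Here is a degenerate case in which the terms $k=0,1,2$ all occur.

\begin{example}
On $(\R/2\pi\Z)\times\R$ let
\[
\vp(w,u)=(w+u^2\cos qw,\ u+u^2\sin qw),\qquad q\in\Z\ssm\{0\}.
\]
Near the fixed circle $S=\{u=0\}$, take for $F$ the constant sheaf on the invariant set $\{u\ge0\}$. Put $s=\sin qw$. In the chart $(w,u)$ and for $u>0$, we find
\[
\rho_0=u^2,\qquad h_0=us(2+us),\qquad\rho_1=e\,u/s\quad(s>0),
\]
where $e$ is positive and analytic near $S$. So $H_1^*(x)=\C$ where $s\ge0$, and $H_1^*(x)=0$ where $s<0$.

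Where $\rho_0\ll\rho_1\ll1$ we have $u=o(s)$ and $s^2=o(u)$, and then $h_1=-q\,u^2s^{-1}(1+o(1))$. So $H_2^*(x)=0$ if $q>0$. If $q<0$, then $\rho_2=\rho_1+O(s)$ there, and $H_2^*(x)$ is $\C$ at the zeros of $s$ and $0$ elsewhere. All the endomorphisms are the identity. Thus the index is the characteristic function of the $|q|$ open arcs $\{s<0\}$ if $q>0$, and of their closures if $q<0$. In both cases $c(\vp,\Phi;S)=-q$.
\end{example}

\section{Coincidence classes at arbitrary components}\label{seccoin}

\subsection{Framed slices and local classes}

Let $M$ and $N$ be connected oriented analytic manifolds of dimensions $m\ge n\ge1$, with $M$ compact, and let $f,g:M\to N$ be analytic. The set $S=\Coin(f,g)$ is compact and analytic. So it is a subcomplex of a triangulation of $M$ and has finitely many components $S_\lambda$.

Let $\tau_N$ be the Thom class of the diagonal of $N\times N$. We normalize it so that in positive coordinates it is the pull-back of the generator of $H^n(\R^n,\R^n\ssm0)$ by $(a,b)\mapsto b-a$. The Alexander isomorphism $A:H^n(M,M\ssm S)\to H_{m-n}(S)$ sends $(f,g)^*\tau_N$ to a class with components
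\[
\vL(f,g;S_\lambda)\in H_{m-n}(S_\lambda).
\]
Their images under the inclusions $i_\lambda:S_\lambda\to M$ add up to the global class $\vL(f,g)$. The graph of $g$ is the transverse preimage of the diagonal by $(x,a)\mapsto(a,g(x))$. Hence these are the classes of \cite{BBIS}, up to a sign that depends only on $m$ and $n$ and is $+1$ for $m=n$.

A \emph{slice} at $S_\lambda$ is an analytic map $j:Q\to M$ from an oriented analytic $n$-manifold such that $Z=j^{-1}(S_\lambda)$ is compact. For $c\in H_{m-n}(S_\lambda)$, the intersection number $Q\cdot_jc$ is the value of $j^*A^{-1}c$ on the fundamental class in $H_n(Q,Q\ssm Z)$.

\begin{definition}
A \emph{framing} of the slice is an analytic map $\kappa$ from a neighborhood of $\{(y,y)\mid y\in Z\}$ in $Q\times Q$ to $N$, such that $\kappa(y,y)=g(j(y))$ and $z\mapsto\kappa(y,z)$ is a local diffeomorphism at $z=y$. Let $\varepsilon(y)=\pm1$ be the sign of its Jacobian. The equation
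\[
\kappa(y,\vp(y))=f(j(y)),\qquad\vp(y)\ \text{near}\ y,
\]
defines an analytic map $\vp$ near $Z$ whose fixed set is $Z$. We set
\[
\ind_\kappa(f,g;y)=\varepsilon(y)\ind(\vp;y),\qquad y\in Z .
\]
\end{definition}

If $g\circ j$ is a local diffeomorphism along $Z$, there is a canonical framing, namely $\kappa(y,z)=g(j(z))$.

\begin{theorem}\label{coin}
{\rm (1)} For every component $S_\lambda$ and every framed slice $(Q,j,\kappa)$ at $S_\lambda$,
\[
Q\cdot_j\vL(f,g;S_\lambda)=\int_Z\ind_\kappa(f,g;y)\,d\chi(y).
\]
{\rm (2)} Suppose $f\ne g$. Then each $H_{m-n}(S_\lambda)$ has a basis $(c_{\lambda\nu})_\nu$ dual to the intersection numbers with some framed slices $(Q_{\lambda\nu},j_{\lambda\nu},\kappa_{\lambda\nu})$. For any such choice,
\[
\vL(f,g;S_\lambda)=\sum_\nu\Big(\int_{Z_{\lambda\nu}}\ind_{\kappa_{\lambda\nu}}(f,g;y)\,d\chi(y)\Big)\,c_{\lambda\nu},
\]
and hence
\[
\vL(f,g)=\sum_{\lambda,\nu}\Big(\int_{Z_{\lambda\nu}}\ind_{\kappa_{\lambda\nu}}(f,g;y)\,d\chi(y)\Big)\,(i_\lambda)_*c_{\lambda\nu}\qquad\text{in}\ \ H_{m-n}(M).
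\]
\end{theorem}

\begin{proof}
(1) Put $\widehat\kappa(z,y)=(\kappa(y,z),g(j(y)))$. Near the points $(y,y)$, $y\in Z$, this map is transverse to the diagonal of $N\times N$, with preimage the diagonal of $Q\times Q$, and $\widehat\kappa^*\tau_N=\varepsilon\,\tau_Q$. Since $(f\circ j,g\circ j)=\widehat\kappa\circ(\vp,1)$, we get $j^*(f,g)^*\tau_N=\varepsilon\,(\vp,1)^*\tau_Q$ near $Z$. So the left hand side of (1) is the sum of $\varepsilon\,c(\vp;Z')$ over the components $Z'$ of $Z$. Now apply Theorem \ref{main}.

(2) The dual of $H_{m-n}(S_\lambda)\simeq H^n(M,M\ssm S_\lambda)$ is $H_n(M,M\ssm S_\lambda)$. By (1), it suffices to show that the classes of framed slices span this space.

Let $E=g^*TN$. Consider maps $j:(\overline Q,\partial\overline Q)\to(M,M\ssm S_\lambda)$ from compact smooth $n$-manifolds, together with a stable isomorphism $T\overline Q\simeq j^*E$. By the Pontryagin--Thom theorem \cite[Ch.\,II]{St}, their bordism group is a stable homotopy group of the pair of Thom spaces of a complement of $E$. By Serre's theorem, rational stable homotopy equals rational homology. Since $E$ is oriented, the Thom isomorphism then shows that the classes $j_*[\overline Q]$ span $H_n(M,M\ssm S_\lambda)$.

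As $M$ is connected and $S_\lambda\ne M$, we can deform $j$ on each closed component of $\overline Q$ so that it sends a small disc into $M\ssm S_\lambda$. Removing the interior of the disc does not change the class. Now $\overline Q$ has the homotopy type of a complex of dimension less than $n$. So the stably isomorphic bundles $T\overline Q$ and $j^*E$, of rank $n$, are isomorphic.

Give the interior $Q$ an analytic structure. Approximate $j$ by an analytic map in the strong topology \cite[Ch.\,2, 5]{H}. This keeps $j^{-1}(S_\lambda)$ compact and does not change the class. Then approximate the bundle isomorphism by an analytic one, $\alpha:TQ\to j^*E$. With analytic Riemannian metrics on $Q$ and $N$, the map
\[
\kappa(y,z)=\exp_{g(j(y))}\big(\alpha(\exp_y^{-1}z)\big)
\]
is a framing.
\end{proof}

\begin{remark}
1. Suppose that $S_\lambda$ is an oriented submanifold of dimension $m-n$. A small transverse ball is a slice, and charts give it a framing. Here $Z$ is one point, the integral is the local degree of $g-f$ on the ball, and we recover the formula of \cite{BBIS} for analytic maps.

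\smallskip
\noindent
2. In the excluded case $f=g$, the class $\vL(f,g)$ is Poincar\'e dual to the Euler class of $g^*TN$.
\end{remark}

\subsection{Lefschetz formula for non-isolated coincidence points}

Let $m=n$ and let $N$ be compact too. Then $\vL(f,g)$ is the Lefschetz coincidence number $L(f,g)$ (see \cite{BBIS}).

\begin{corollary}\label{lef}
Suppose that $g$ is a local diffeomorphism at every non-isolated point of $\Coin(f,g)$. Set $\ind(f,g;x)=\sgn\det(dg_x)\cdot\ind(g^{-1}\circ f;x)$ at these points, and $\ind(f,g;x)=\deg(g-f,x)$ at the isolated ones. Then
\[
\vL(f,g;S_\lambda)=\int_{S_\lambda}\ind(f,g;x)\,d\chi(x),\qquad L(f,g)=\int_{\Coin(f,g)}\ind(f,g;x)\,d\chi(x).
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{coin}\,(1) with $Q=M$. Use the canonical framing at the components of positive dimension, and a framing given by charts at the isolated points.
\end{proof}

The hypothesis on $g$ cannot simply be dropped, however the index is defined.

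\begin{proposition}\label{nopair}
There is no complex valued invariant of germs of pairs of analytic maps, unchanged by orientation preserving analytic coordinate changes in the source and the target, whose Euler integral over $\Coin(f,g)$ is always $L(f,g)$.
\end{proposition}

\begin{proof}
Let $E$ be a smooth cubic curve in $N=\C P^2$. Let $M=E\times E$, $f(a,b)=a$ and $g(a,b)=b$. Then $\Coin(f,g)\simeq E$ and $L(f,g)=E\cdot E=9$. At every coincidence point there are holomorphic coordinates in which $f(s,t)=(s,0)$ and $g(s,t)=(t,0)$. So any invariant is constant on $E$, and its Euler integral is $0$ because $\chi(E)=0$.
\end{proof}

Nor can analyticity be replaced by smoothness, even if the fixed set is a submanifold.

\begin{proposition}\label{nosmooth}
There is no conjugacy invariant of germs of $C^\infty$ maps at a fixed point that, on every fixed component which is a smooth circle, is piecewise constant with finitely many pieces and has the fixed point index as its Euler integral.
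\end{proposition}

\begin{proof}
On $(\R/2\pi\Z)\times\R$ consider the maps
\[
\vp_\beta(w,u)=(w,u)+e^{-1/u^2}(\cos\beta,\sin\beta),
\]
where the angle $\beta(w,u)$ is $0$ for $u<0$. Their fixed set is the circle $u=0$. First take $\beta=w$ for $u>0$. The index is the difference of the winding numbers of the displacement on the two sides, so it is $\pm1$. Since the circle has Euler characteristic $0$, the supposed invariant is not constant. Hence it is discontinuous at some point $w_0$.

Let $\eta$ be a smooth function on $\R^2$, supported in the unit disc and equal to $1$ near the origin. For $u>0$ now take
\[
\beta=w+\sum_{\nu\ge1}(w_0-2^{-\nu})\,\eta\big(2^{\nu+2}(w-2^{-\nu}),\,2^{\nu+2}u\big).
\]
The terms of the sum have disjoint supports, and $2^{\nu+2}\le1/u$ on the support of the $\nu$-th. So every derivative of $\beta$ is bounded by a power of $1/u$ near the circle, and $\vp_\beta$ is $C^\infty$. Its germ at $(2^{-\nu},0)$ is conjugate by a translation to the germ of the first map at $(w_0,0)$. Thus the invariant has infinitely many discontinuities, a contradiction.
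\end{proof}

\begin{remark}
1. Taking for $F$ the constant sheaf on an invariant compact subanalytic set, Theorem \ref{main} gives a Lefschetz formula on singular spaces with no condition on the fixed set.

\smallskip
\noindent
2. When the results of \cite{GM} or \cite{IMT} also apply, their functions and ours have the same integral over each compact component. We have not proved that they agree at every point.

\smallskip
\noindent
3. Lemma \ref{key} uses the differentiability of $\vp$ along its fixed set. We do not know whether Theorem \ref{main} extends to maps that are only continuous and subanalytic. Such maps are covered by \cite{GM} when they are weakly hyperbolic.
\end{remark}

\end{document}
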